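# Maximal reductions of principal bundles on curves: number, existence and monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lange and Newstead counted the maximal subbundles of a general vector bundle on a curve under a coprimality hypothesis, which Holla removed. We solve the problem for every reductive group $G$, every parabolic subgroup $P$ and every topological type. For reductions of arbitrary degree, we find the codimension of the locus of bundles admitting one. For a general bundle in that locus, we find the dimension and the number of components of the space of reductions. This gives the sharp Hirschowitz bound for all $(G,P)$. We also prove that the monodromy group of the maximal subbundles is the full symmetric group in every rank, and extend this to other groups.

## 1. Introduction

### 1.1. Setting

Let $C$ be a smooth connected complex projective curve of genus $g\ge2$, with canonical bundle $K$. Let $G$ be a connected reductive group, with maximal torus, Borel subgroup and parabolic subgroup $T\subset B\subset P$. Put $X=G/P$, and let $\mathfrak u$ be the nilradical of $\mathfrak p$.

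For a connected linear group $H$, the stack $\mathrm{Bun}_H$ is smooth, and its components are indexed by *types* in $\pi_1(H)$. Our sign convention is that a $T$-bundle has type $\nu$ if the line bundle associated with each character $-\omega$ has degree $\langle\omega,\nu\rangle$.

Fix $\delta\in\pi_1(P)$. We use the same letter for its image in $\pi_1(Q)$ when $Q\supseteq P$. Consider
$$\pi:\ \mathcal Y=\mathrm{Bun}_P^\delta\longrightarrow\mathcal B=\mathrm{Bun}_G^\delta .$$
Its fibre $M_\delta(E)$ is the quasi-projective scheme of $P$-reductions $s:C\to E/P$ of type $\delta$.

For a $P$-module $\mathfrak m$, write $\mathfrak m_s$ for the vector bundle associated with $s$. For a parabolic $Q\supseteq P$, let $2\rho_Q$ be the sum of the roots of its unipotent radical, and put
$$v_Q=v_Q(\delta)=\chi\big((\mathfrak g/\mathfrak q)_s\big)=\langle2\rho_Q,\delta\rangle-(g-1)\dim G/Q .$$
Thus $v_G=0$ and $v_P=\dim\mathcal Y-\dim\mathcal B$.

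For subbundles of rank $n'$ and degree $d'$ in a bundle of rank $n$ and degree $d$, we have $v_P=n'd-nd'-n'(n-n')(g-1)$. So $v_P=0$ is the numerical condition of Lange and Newstead.

### 1.2. Previous results

**Counting.** Lange and Newstead [LN] expressed the number of maximal subbundles as a Chern number when $(n',d')=1$. Holla [Ho2] computed it for all ranks and degrees. Cheong, Choe and Hitching [CCH1, CCH2] counted isotropic subbundles of maximal rank in symplectic and orthogonal bundles, and [CH2] treats orthogonal bundles of low rank. Ontani, Sinha and Xu [OSX] proved a Vafa–Intriligator formula for Hyperquot schemes, which concerns flag varieties of type A. Debnath [De] treats vector bundles on singular curves.

**Existence.** Put $s_P(E)=\min_s\deg(\mathfrak g/\mathfrak p)_s$. The sharp upper bound for $s_P$ and the dimensions of its strata are known for subbundles [Hi, RT] and for isotropic subbundles of maximal rank (see [CH1] and the references in [HZ]). For arbitrary $(G,P)$, Holla and Narasimhan [HN] proved $s_P\le g\dim X$. Holla [Ho1] proved $s_P\ge(g-1)\dim X$ for general bundles. Hitching and Zamora [HZ] recently obtained a sharp bound for a non-maximal parabolic: the Borel subgroup of $GL_3$, in degree $0$, with $g\equiv1\pmod 6$. Irreducibility of spaces of reductions is proved for sufficiently large degrees in [PR, Ho1].

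**Monodromy.** Wilson [W], using a 2-transitivity theorem of Ballico, proved that the monodromy group is $S_{2^g}$ for $SL_2$ and $g$ odd.

### 1.3. Results

Identify $H_2(X,\mathbb Z)$ with the coroot lattice modulo the coroots of the Levi subgroup of $P$. Let $\bar\delta$ be the image of $\delta$ for the adjoint group. It is a coweight modulo the same coroots.

Each coset of the coroot lattice in the coweight lattice contains exactly one coweight taking only the values $0$ and $1$ on positive roots [Bo]. So there is a unique such coweight $\lambda$ with
$$\beta:=\bar\delta+\lambda\in H_2(X,\mathbb Z).$$
Let $P_\lambda\supseteq B$ be the parabolic subgroup with roots $\{\alpha:\langle\alpha,\lambda\rangle\ge0\}$, and let $X_\lambda=P_\lambda P/P$. This is a smooth Schubert variety, equal to $X$ when $\lambda=0$.

In the small quantum cohomology ring $QH^*(X)$, let $\mathsf e=\sum_w\sigma_w*\sigma_w^\vee$ be the quantum Euler class. The sum runs over the Schubert basis, and $\sigma_w^\vee$ is the dual basis. Let $\int_X$ denote the coefficient of the point class.

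**Theorem A.** *Suppose $v_P=0$. For general $E\in\mathcal B$, the scheme $M_\delta(E)$ is finite and reduced. Its number of points is*
$$m(G,P,\delta)=\text{the coefficient of }q^\beta\text{ in }\int_X[X_\lambda]*\mathsf e^{*g}.$$

Now let $\delta$ be arbitrary. Put
$$k=\max_{P\subseteq Q\subseteq G}(-v_Q)\ \ge0,$$
and call a parabolic $Q\supseteq P$ *critical* if $v_Q=-k$. Let $\mathcal Z\subseteq\mathcal B$ be the closure of the image of $\pi$. It is irreducible.

**Theorem B.**

1. *$\mathcal Z$ has codimension exactly $k$. In particular, a general bundle has a reduction of type $\delta$ if and only if $v_Q\ge0$ for all $Q\supseteq P$.*
2. *There is a smallest critical parabolic $Q_0$ and a largest one $Q_1$.*
3. *For general $E\in\mathcal Z$, the scheme $M_\delta(E)$ is smooth of pure dimension $v_P+k$. It has $m(L_1,Q_0\cap L_1,\delta)$ connected components, where $L_1$ is the Levi subgroup of $Q_1$.*

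Theorem A computes the last number in $QH^*(Q_1/Q_0)$. It is $1$ if $Q_0=Q_1$. For maximal $P$ there are therefore three cases.

- If $v_P>0$, then $M_\delta(E)$ is non-empty and irreducible for general $E$.
- If $v_P=0$, then $m(G,P,\delta)\ge1$.
- If $v_P<0$, then $\mathcal Z$ has codimension $-v_P$, and its general point has exactly one reduction of type $\delta$. This extends [LN, Theorem 2.3] to all groups.

**Corollary (sharp Hirschowitz bound).** *The maximum of $s_P$ on bundles of type $c\in\pi_1(G)$ is*
$$\min\{\langle2\rho_P,\delta\rangle:\ \delta\mapsto c,\ v_Q(\delta)\ge0\text{ for all }Q\supseteq P\}.$$

Indeed, by Theorem B(1) this is the value on a very general bundle, and the loci $\{s_P\le a\}$ are closed [HZ, Theorem A].

**Theorem C.** *Suppose that $P$ is maximal and $v_P=0$, and put $m=m(G,P,\delta)$. The monodromy group of $\pi$ is 2-transitive. It is the full symmetric group $S_m$ in each of these cases:*

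*(a) $\mathfrak u$ is abelian;*

*(b) $g\ge6$ and $P$ has finitely many orbits on $\mathfrak u$.*

Case (a) includes subbundles of any rank in vector bundles of any rank, for every $g\ge2$. It also includes Lagrangian subbundles of symplectic bundles.

The orbit condition in (b) holds whenever $\mathfrak u$ has nilpotency class at most $4$ [HR, JR]. This covers all maximal parabolics except two in $E_8$. Outside (a) and (b) we prove only 2-transitivity.

To my knowledge, Theorem A is new outside type A and the isotropic cases cited above. Theorem B and its corollary replace the special cases of §1.2 by a statement for all $(G,P,\delta)$. Theorem C is new already for vector bundles of higher rank.

Several ideas are borrowed. The use of Hecke modifications to reach Gromov–Witten invariants follows [Ho2]. The evaluation by $\mathsf e$ is as in [BP]. Lemma 4 is a form of the irreducibility of Zastava spaces [FM]. Proving integrability by a slope inequality is familiar from Miyaoka's work on foliations. The strategy of 2-transitivity plus a transposition is Harris's [Ha].

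**Conventions.** "Very general" means outside countably many proper closed substacks. Adding a level structure replaces any finite type open part of $\mathcal B$ by a smooth algebraic space, which is a torsor over it under a connected group. We may therefore argue with these stacks as with varieties. We use generic smoothness, also in the following form: the locus where a map of smooth varieties has differential of corank at least $j$ has image of codimension at least $j$.

## 2. Four lemmas

Let a connected linear group $H$ act on a smooth quasi-projective variety $Z$ with a dense orbit $O$. Let $\mathcal S(Z)$ be the stack of pairs $(E,z)$, where $E$ is an $H$-bundle and $z$ is a section of the associated fibration $E(Z)$ that meets $E(O)$. Put $W=z^*T_{E(Z)/C}$.

**Lemma 1.** *The stack $\mathcal S(Z)$ is smooth. At $(E,z)$, its map to $\mathrm{Bun}_H$ has relative tangent space $H^0(W)$, and the differential has cokernel $H^1(W)$. Its dimension there is $\dim_E\mathrm{Bun}_H+\chi(W)$. For $x\in C$, restricting $(E,z)$ to the divisor $2x$ is a smooth morphism.*

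*The same holds if $E(Z)$ is twisted by a fixed line bundle, through a $\mathbb G_m$-action on $Z$ commuting with $H$.*

*Proof.* Deformations of $(E,z)$ are governed by the complex $[\operatorname{ad}E\to W]$ in degrees $-1,0$. The arrow is generically surjective, so its cokernel is torsion. Hence the obstruction space $\mathbb H^1$ vanishes. The hypercohomology sequence gives the statements on tangent spaces and dimension. Obstructions to deforming with a prescribed restriction to $2x$ lie in $\mathbb H^1$ of the same complex twisted by $\mathcal O(-2x)$. This group vanishes for the same reason. ∎

**Lemma 2.** *Let $A_1,A_2$ be vector bundles and $N$ a coherent sheaf on $C$, with*
$$h^1(A_1)+h^1(A_2)+h^0(N)<g-1.\tag{1}$$
*Then every homomorphism $A_1\otimes A_2\to N$ is generically zero.*

*Proof.* A nonzero quotient bundle of $A_i$ has Euler characteristic at least $-h^1(A_i)$. So $\mu_{\min}(A_i)\ge g-1-h^1(A_i)$. Similarly $\mu_{\max}(N/\text{torsion})\le g-1+h^0(N)$. In characteristic zero, $\mu_{\min}$ is additive under tensor products. Thus (1) gives $\mu_{\min}(A_1\otimes A_2)>\mu_{\max}(N/\text{torsion})$. ∎

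Now let $s_1,s_2$ be $P$-reductions of a $G$-bundle $E$, and put $V_i=(\mathfrak g/\mathfrak p)_{s_i}$. The group $G$ has finitely many orbits on $X\times X$. One of them, $O$, contains $(s_1(x),s_2(x))$ for almost all $x$. We call it the *generic position* of the pair.

Fix an equivariant projective resolution $Z\to\overline O$ that is an isomorphism over the smooth locus. The pair lifts uniquely to a point $(E,z)\in\mathcal S(Z)$. Both projections $Z\to X$ are smooth, being equivariant maps onto a homogeneous space. So both maps $W\to V_i$ are surjective. The map $W\to V_1\oplus V_2$ is injective as a map of sheaves. Put
$$A_1=\ker(W\to V_2),\qquad A_2=\ker(W\to V_1),\qquad N=W/(A_1\oplus A_2).$$
There are exact sequences
$$0\to A_1\to W\to V_2\to0,\qquad 0\to A_1\to V_1\to N\to0,\tag{2}$$
and likewise with the indices exchanged.

**Lemma 3.** *If these sheaves satisfy (1), then $\overline O=X\times_{G/Q}X$ for a parabolic $Q\supseteq P$. Consequently $Z=\overline O$ and $N=(\mathfrak g/\mathfrak q)_{s_1}$.*

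*Proof.* Let $\mathcal A_1,\mathcal A_2\subset T_Z$ be the relative tangent bundles of the second and first projections. The Lie bracket of vector fields induces a $G$-equivariant, $\mathcal O_Z$-linear map
$$\mathcal A_1\otimes\mathcal A_2\to T_Z/(\mathcal A_1+\mathcal A_2).$$
Its pullback by $z$ is a map $A_1\otimes A_2\to N$, which is generically zero by Lemma 2. By equivariance the bracket map vanishes on $O$. Each $\mathcal A_i$ is integrable, so $\mathcal A_1+\mathcal A_2$ is integrable on $O$.

Take $(P,aP)\in O$ and pull this distribution back by the orbit map $G\to O$. We obtain the left-invariant distribution $\mathfrak p+\operatorname{Ad}(a)\mathfrak p$. This subspace is therefore a subalgebra. Since it contains $\mathfrak p$, it is the Lie algebra of a parabolic $Q\supseteq P$.

The conjugate parabolics $Q$ and $a^{-1}Qa$ both contain $P$. So they are equal, and $a\in Q$. Thus $O$ lies in the smooth irreducible variety $X\times_{G/Q}X$. Both have dimension $\dim\mathfrak g+\dim\mathfrak q-2\dim\mathfrak p$. ∎

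**Lemma 4.** *Let $Q\supseteq B$ be parabolic and let $\nu\in\pi_1(B)$. Let $\mathcal P_Q^\nu$ be the stack of $Q$-bundles with two $B$-reductions of type $\nu$ that lie generically in the open $Q$-orbit of $Q/B\times Q/B$. Then $\mathcal P_Q^\nu$ is irreducible or empty.*

*Proof.* The stack is pulled back from the analogous stack for the Levi quotient $L_Q$. The map $\mathrm{Bun}_Q\to\mathrm{Bun}_{L_Q}$ is smooth and surjective with irreducible fibres. So we may assume $Q=G$.

Then $\mathcal P_G^\nu$ is open and closed in $\mathcal S(G/B)$, formed with $H=B$. The dense orbit is $O=Bw_0B/B\cong B/T$. The orbits of codimension one are $O_\alpha=Bs_\alpha w_0B/B$, for $\alpha$ simple.

Call a 1-jet in $G/B$ bad if it is based in an orbit of codimension at least two, or is based in some $O_\alpha$ and tangent to it. Bad jets have codimension at least two. By Lemma 1, the same is true of the pairs having a bad jet at a given $x\in C$. Letting $x$ vary, we see that pairs with no bad jets are dense.

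Such a pair leaves $O$ only by crossing the $O_\alpha$ transversally. The number $n_\alpha$ of crossings of $O_\alpha$ depends only on $\nu$. This is because a multiple of $\overline{O_\alpha}$ is the divisor of a $B$-eigensection of a homogeneous line bundle.

Let $E_B$ be the first reduction, $U$ the unipotent radical of $B$, and $F=E_B/U$. Away from the crossings, the second reduction is a section of $E_B/T$. It therefore identifies $E_B$ with $F\times^TB$.

To describe a crossing, let $U^\alpha$ be the unipotent radical of the minimal parabolic attached to $\alpha$, and let $u_\alpha:\mathbb G_a\to U$ be the root subgroup. The map $(u,f)\mapsto u\,u_\alpha(f)w_0B$ extends to an isomorphism
$$U^\alpha\times\mathbb P^1\cong O\cup O_\alpha .$$
At a transverse crossing $x$, with local coordinate $t$, the component $u(t)$ is regular and $f(t)$ has a simple pole. After changing the trivialization by an element of $U(\mathbb C[[t]])$, the second reduction becomes $u_\alpha(a/t)w_0B$ with $a\ne0$.

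So the pair is obtained from $F\times^TB$ by regluing with $u_\alpha(a/t)$ at each crossing. Intrinsically, $a/t$ is a nonzero vector in the fibre at $x$ of the line bundle $F(\alpha)\otimes\mathcal O(x)$. With $n=\sum n_\alpha$, these data form a $\mathbb G_m^n$-torsor over $\mathrm{Bun}_T^\nu\times(C^n\setminus\text{diagonals})$. This is irreducible, and its image is dense in $\mathcal P_G^\nu$ if the latter is non-empty. ∎

## 3. Proof of Theorem A

Since $\dim\mathcal Y=\dim\mathcal B$, the map $\pi$ is finite étale over a dense open substack, possibly of degree zero. We compute this degree.

Passing to the adjoint group is smooth on stacks of bundles and does not change $M_\delta(E)$. So assume that $G$ is adjoint. Note that the type of a reduction of a given bundle is determined by the degrees of its associated line bundles, because $H_2(X,\mathbb Z)$ is torsion-free.

**Step 1: a Hecke modification.** Fix $x\in C$ with local coordinate $t$. Let $\mathcal H$ be the stack of triples $(E,E',\phi)$, where $E\in\mathcal B$ and $\phi:E\to E'$ is an isomorphism away from $x$ that equals $\lambda(t)^{-1}$ in suitable formal trivializations.

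Two such choices of trivializations differ by elements $a,a'\in G(\mathbb C[[t]])$ with $a'=\lambda(t)^{-1}a\lambda(t)$. This forces $a(0)\in P_\lambda^-$, the opposite parabolic, and $a'(0)\in P_\lambda$. So a point of $\mathcal H$ determines:

- a translate of the open set $\Omega=P_\lambda^-P/P$ in $E_x/P$;
- a translate of $X_\lambda$ in $E'_x/P$.

Since $\lambda$ is minuscule or zero, the projections of $\mathcal H$ to $\mathcal B$ and to $\mathrm{Bun}_G^0$ are the bundles with fibres $E_x/P_\lambda^-$ and $E'_x/P_\lambda$. In particular $\mathcal H$ is irreducible.

Let $L_\lambda$ be the centralizer of $\lambda$, and let $U_P^-$ be the unipotent radical of the parabolic opposite to $P$. The set $\Omega$ contains $X_\lambda$ and is the union of the affine charts $\ell U_P^-P/P$ for $\ell\in L_\lambda$. In root coordinates on such a chart, $\lambda(t)^{-1}$ acts by
$$(y_0,y_1)\mapsto(y_0,ty_1),$$
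and $X_\lambda$ is given by $y_1=0$. Hence $s\mapsto s'=\phi(s)$ is a bijection from the reductions of $E$ with $s(x)\in\Omega$ to the reductions of $E'$ with $s'(x)\in X_\lambda$.

Locally write $s=\ell u(t)P$ with $u(t)\in U_P^-(\mathbb C[[t]])$. The two $P$-bundles have frames $\ell u$ and $\ell\lambda(t)^{-1}u\lambda(t)$, and in these frames $\phi$ is again $\lambda(t)^{-1}$. So the bijection raises the type by $\lambda$.

At a general point of $\mathcal H$, the set $\Omega$ contains the finitely many values $s(x)$ with $s\in M_\delta(E)$. Therefore
$$m(G,P,\delta)=\#\{s'\in M_\beta(E'):\ s'(x)\in aX_\lambda\},\tag{3}$$
where $E'\in\mathrm{Bun}_G^0$ is very general and $a\in G$ is then chosen general. Put
$$r=v_P(\beta)=\langle2\rho_P,\lambda\rangle=\operatorname{codim}X_\lambda .$$

**Step 2: (3) is a Gromov–Witten invariant.** By generic smoothness, every $M_{\beta'}(E')$ is empty or smooth of dimension $v_P(\beta')$.

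Let $\overline M$ be the space of one-pointed genus $g$ stable maps to $E'/P$ in the class of a section of type $\beta$. Its virtual dimension is $r+1$. The open part $M_\beta(E')\times C$ is smooth of that dimension.

Every other stable map consists of a section and $j\ge1$ rational trees in fibres, with nonzero classes $\beta_1,\dots,\beta_j$. We count parameters for those whose marked point lies over $x$.

- The section has $r-\sum c_1(\beta_i)$ parameters.
- The $i$-th tree has one parameter for its point of attachment. It has $c_1(\beta_i)-2$ parameters as a genus zero stable map to $X$ through a given point.
- If the marked point is on a tree, it adds one parameter but fixes that tree's point of attachment. Otherwise it adds none.

The total is at most $r-j<r$. By Kleiman's transversality theorem, a general translate $aX_\lambda$ misses the evaluations of all these maps and is transverse to evaluation on $M_\beta(E')$. So (3) is the Gromov–Witten invariant of $E'/P$ with the single insertion $i_{x*}[X_\lambda]$, where $i_x$ is the inclusion of the fibre.

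**Step 3: evaluation.** The stack $\mathrm{Bun}_G^0$ is connected. By deformation invariance we may replace $E'/P$ by $C\times X$, with curve class $([C],\beta)$ and insertion $[x]\otimes[X_\lambda]$.

By the product formula [Be2], the Gromov–Witten class in $H^*(\overline M_{g,1},\mathbb Q)$ is the cup product of the classes for $C$ and for $X$. Now $\overline M_{g,1}(C,[C])=C$ has the expected dimension. So the factor for $C$ is the class of a zero-cycle of degree one.

Represent this class by a rational curve with $g$ nodes. The genus reduction axiom [Be1] replaces each node by the pair of insertions $\sum_w\sigma_w\otimes\sigma_w^\vee$. The splitting axiom identifies the resulting genus zero invariant, with fixed marked points, with the coefficient of $q^\beta$ in $\int_X[X_\lambda]*\mathsf e^{*g}$. ∎

## 4. Proof of Theorem B

Give $\mathcal Z$ its reduced structure, and let $k'$ be its codimension. Choose a smooth dense open $\mathcal Z^\circ\subseteq\mathcal Z$ such that $\mathcal Y^\circ=\pi^{-1}(\mathcal Z^\circ)\to\mathcal Z^\circ$ is smooth and surjective. At every point $s$ of $\mathcal Y^\circ$ we have
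$$h^1((\mathfrak g/\mathfrak p)_s)=k'.$$
For $Q\supseteq P$, the bundle $(\mathfrak g/\mathfrak q)_s$ is a quotient of $(\mathfrak g/\mathfrak p)_s$. Hence
$$-v_Q\le h^1((\mathfrak g/\mathfrak q)_s)\le k',\tag{4}$$
and so $k\le k'$. We study the smooth stack of pairs
$$\mathcal F=\mathcal Y^\circ\times_{\mathcal Z^\circ}\mathcal Y^\circ .$$
It is open in $\mathcal Y\times_{\mathcal B}\mathcal Y$.

**Step 1: each component of $\mathcal F$ determines a critical parabolic.** Let $\mathcal F'$ be a component. On a dense open part of it, the generic position is a fixed orbit $O$. Use the notation of Lemma 3.

The preimage of $\mathcal F'$ in $\mathcal S(Z)$ is smooth and is a countable union of finite type pieces. Its map to $\mathcal F'$ is representable and injective on points, and the image contains a dense open set. So this map is étale at some point $(E,z)$. Since $\mathcal F'\to\mathcal Z^\circ$ is smooth, Lemma 1 gives, at that point,
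$$H^0(W)=H^0(V_1)\oplus H^0(V_2),\qquad h^1(W)=k'.$$

Thus $H^0(W)\to H^0(V_2)$ is surjective with kernel $H^0(V_1)$. The surjection $H^1(W)\to H^1(V_2)$ is bijective, because both spaces have dimension $k'$. The first sequence in (2) gives $H^0(A_1)=H^0(V_1)$ and $H^1(A_1)=0$. By symmetry $H^1(A_2)=0$. The second sequence then gives $H^0(N)=0$ and $h^1(N)=k'$.

Since $g\ge2$, inequality (1) holds. By Lemma 3, $\overline O=X\times_{G/Q}X$ for a parabolic $Q=Q(\mathcal F')$, and $v_Q=\chi(N)=-k'$. Hence $k'=k$ and $Q$ is critical. This proves part 1 of the theorem, and the smoothness and dimension in part 3.

**Step 2: $Q(\mathcal F')$ determines $\mathcal F'$.** Lift $\delta$ to $\nu\in\pi_1(B)$ with $\langle\alpha,\nu\rangle\ge2g$ for every positive root $\alpha$ of the Levi subgroup of $P$. This is possible by adding a large multiple of the sum of its positive coroots.

For a $B$-bundle of type $\nu$, the bundle associated with $\mathfrak p/\mathfrak b$ is filtered by line bundles of degree at least $2g$. It is globally generated and has no $H^1$. Therefore $\mathrm{Bun}_B^\nu\to\mathcal Y$ is smooth, with dense open image. For a $P$-bundle in this image and any $x\in C$, the values at $x$ of its $B$-reductions of type $\nu$ fill a dense open subset of $P/B$.

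Put $Q=Q(\mathcal F')$. Both projections $\mathcal F'\to\mathcal Y$ are smooth, so at a general point of $\mathcal F'$ both $s_i$ lie in that image. Choose $x$ at which $(s_1(x),s_2(x))$ lies in the open $Q$-orbit of $Q/P\times Q/P$. The open orbit of $Q/B\times Q/B$ maps onto this orbit. So $(s_1,s_2)$ lifts to a point of $\mathcal P_Q^\nu$.

The preimage of $\mathcal F$ in $\mathcal P_Q^\nu$ is open, hence irreducible by Lemma 4. It therefore maps into a single component of $\mathcal F$, and this component must be $\mathcal F'$.

**Step 3: the smallest critical parabolic.** Let $Q$ be critical and $s\in\mathcal Y^\circ$. Equality holds throughout (4). The cohomology sequence of $0\to\mathfrak q/\mathfrak p\to\mathfrak g/\mathfrak p\to\mathfrak g/\mathfrak q\to0$ then gives
$$H^0((\mathfrak g/\mathfrak q)_s)=0,\qquad H^1((\mathfrak q/\mathfrak p)_s)=0.\tag{5}$$
By the first vanishing, the separated morphism $\mathrm{Bun}_Q^\delta\to\mathcal B$ is unramified along the image of $\mathcal Y^\circ$. So the locus $\mathcal F_Q\subseteq\mathcal F$ where $s_1$ and $s_2$ induce the same $Q$-reduction is open and closed. It is the union of the components $\mathcal F'$ with $Q(\mathcal F')\subseteq Q$.

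Let $\mathcal F_0$ be the component containing the diagonal, and put $Q_0=Q(\mathcal F_0)$. For every critical $Q$, the locus $\mathcal F_Q$ contains the diagonal, hence contains $\mathcal F_0$. So $Q_0$ is the smallest critical parabolic. By Step 2,
$$\mathcal F_{Q_0}=\mathcal F_0\ \text{ is irreducible}.\tag{6}$$

**Step 4: the largest critical parabolic.** Let $Q,Q'$ be critical, put $\mathfrak r=\mathfrak q+\mathfrak q'$, and fix $s\in\mathcal Y^\circ$.

By (5), no subsheaf of $(\mathfrak g/\mathfrak q_0)_s$ has a nonzero section. The subbundles $(\mathfrak q/\mathfrak q_0)_s$ and $(\mathfrak q'/\mathfrak q_0)_s$ have Euler characteristic zero, so they have no cohomology. Their sum $(\mathfrak r/\mathfrak q_0)_s$ has no $H^0$, being a subsheaf, and no $H^1$, being a quotient of their direct sum. Hence $(\mathfrak g/\mathfrak r)_s$ has no sections and has Euler characteristic $-k$.

By Lemma 2, the $P$-equivariant bracket
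$$\mathfrak q/\mathfrak q_0\otimes\mathfrak q'/\mathfrak q_0\to\mathfrak g/\mathfrak r$$
vanishes. So $\mathfrak r$ is the Lie algebra of a critical parabolic containing $Q$ and $Q'$. This proves part 2.

**Step 5: the components.** For critical $Q$, the map $\mathcal Y^\circ\to\mathrm{Bun}_Q^\delta$ is smooth by (5). Its image $\mathcal Y_Q^\circ$ is open and dense. It is smooth over $\mathcal Z^\circ$ of relative dimension $v_Q+k=0$, hence étale. Consider the smooth surjections
$$\mathcal Y^\circ\to\mathcal Y^\circ_{Q_0}\to\mathcal Y^\circ_{Q_1}\to\mathcal Z^\circ .$$

The fibre square of the first map is irreducible by (6). So its generic fibre is geometrically irreducible.

The last map is an isomorphism. Indeed it is étale and surjective, and it is injective because $\mathcal F_{Q_1}=\mathcal F$.

Finally, $Q_0$-reductions of a $Q_1$-bundle are the same as $(Q_0\cap L_1)$-reductions of the associated $L_1$-bundle. Their expected dimension is $v_{Q_0}-v_{Q_1}=0$. A general $Q_1$-bundle induces a general $L_1$-bundle. So the middle map has generic degree $m(L_1,Q_0\cap L_1,\delta)$. This proves part 3. ∎

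## 5. Proof of Theorem C

Here $k=0$, and the critical parabolics are $P$ and $G$. The monodromy is transitive because $\mathcal Y$ is irreducible. By Steps 1 and 2 of §4, the complement of the diagonal in $\mathcal F$ is irreducible or empty. So the monodromy is 2-transitive.

A 2-transitive group containing a transposition is the symmetric group. We may assume $m\ge3$, and we construct a transposition in cases (a) and (b).

**Step 1: there is a branch divisor.** A limit of sections of type $\delta$ is a stable map. If it has rational trees, its main component is a section with $v_P\le-2$, because $c_1(X)$ is at least $2$ on every rational curve. Only finitely many such types occur over any bounded family of bundles, since the degrees of quotients of $\operatorname{ad}E$ are bounded below there. So $\pi$ is proper outside a locus of codimension at least two in $\mathcal B$.

As $\mathcal Y$ is irreducible and $\pi$ is generically finite, positive-dimensional fibres also occur only in codimension at least two. Thus $\pi$ is finite over an open $\mathcal B'$ whose complement has codimension at least two.

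The stack $\mathcal B$ has the homotopy type of the classifying space of the gauge group [AB]. Since $\pi_0G=\pi_2G=0$, the group of components of the gauge group is $H^1(C,\pi_1G)$. So $\pi_1(\mathcal B')=\pi_1(\mathcal B)$ is abelian. A 2-transitive group of degree at least three is not abelian. Hence $\pi$ has a branch divisor in $\mathcal B'$.

Let $E$ be a very general point of a component $D$ of this divisor. Any ramified point $s$ over $E$ is a very general point of a prime divisor $R\subset\mathcal Y$. Near $s$, the map $\pi$ has the form $(t,y)\mapsto(t^e,y)$ with $e\ge2$. The bundle $(\mathfrak g/\mathfrak p)_s$ and its Serre dual
$$J=K\otimes\mathfrak u_s$$
therefore have $h^0=h^1=1$. Let $\tau$ span $H^0(J)$.

**Step 2: $[\mathfrak p,\tau(x)]=\mathfrak u$ for general $x\in C$.** In both cases $P$ has finitely many orbits on $\mathfrak u$; for (a) see [RRS]. Each orbit is then stable under scaling. Over a dense open part of $R$, the section $\tau$ lies generically in a fixed orbit $O\neq\{0\}$.

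Let $f:Z\to\overline O\subseteq\mathfrak u$ be a $(P\times\mathbb G_m)$-equivariant projective resolution. The pairs $(s,\tau)$ with $s$ general in $R$ form a stack of dimension $\dim R+1=\dim\mathcal Y$. They lift to the stack $\mathcal S(Z)$ for $H=P$, twisted by $K$. By Lemma 1, at a general such pair we have
$$\chi(W)\ge0 .$$

The differential of $f$ embeds $W$ in $J$ as a subsheaf. Put $N=J/W$. For vector fields $\xi,\eta$ on $Z$, the class of $\xi(\eta f)$ modulo $df(T_Z)$ is $\mathcal O_Z$-bilinear and equivariant. This is the second fundamental form. It pulls back to a map $W\otimes W\to N$, which we claim is generically zero.

*Case (a).* Let $L$ be the Levi quotient of $P$. An unstable $L$-bundle has a parabolic reduction of expected dimension at most $-g$. So unstable bundles have codimension at least two in $\mathrm{Bun}_L$. Since $\mathcal Y\to\mathrm{Bun}_L$ is smooth, the $L$-bundle of $s$ is semistable.

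The action of $P$ on $\mathfrak u$ factors through an irreducible representation of $L$. So $J$ is semistable [RR], of slope $g-1$. As $\chi(W)\ge0$, the subsheaf $W$ is saturated and semistable of slope $g-1$. The quotient $N$ is zero or semistable of slope $g-1$. But $W\otimes W$ is semistable of slope $2g-2>g-1$, which proves the claim.

*Case (b).* We have $h^1(W)\le h^0(W)\le1$ and $h^0(N)\le h^0(J)-\chi(W)\le1$. Since $3<g-1$, Lemma 2 proves the claim.

By equivariance, the second fundamental form of $O$ vanishes identically. So $\overline O$ is an affine subspace. Being stable under scaling, it is a nonzero $P$-submodule $\mathfrak i\subseteq\mathfrak u$. Since $W$ has full rank in $K\otimes\mathfrak i_s$, we get $\chi(K\otimes\mathfrak i_s)\ge0$.

Grade $\mathfrak u=\bigoplus_{j\ge1}\mathfrak g_j$ by the coefficient of the simple root defining $P$. The nonzero $\mathfrak g_j$ are irreducible $L$-modules with distinct central characters, and $[\mathfrak g_1,\mathfrak g_j]=\mathfrak g_{j+1}$ [ABS]. Hence $\mathfrak i=\bigoplus_{j\ge j_0}\mathfrak g_j$ for some $j_0$.

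The average of the weights of $\mathfrak g_j$ is $j$ times that of $\mathfrak g_1$. So the graded pieces of $\mathfrak u_s$ have slopes $j\mu_1$ for a constant $\mu_1$. This constant is negative, because $\mathfrak u_s$ has slope $1-g$. If $j_0>1$, then $\mathfrak i_s$ would have slope less than $1-g$, contradicting $\chi(K\otimes\mathfrak i_s)\ge0$. So $O$ is dense in $\mathfrak u$, as required.

**Step 3: $e=2$.** Near $s$ in $\mathcal Y$, the cohomology of the universal bundle $J$ is computed by a complex $\mathcal O\xrightarrow{\theta}\mathcal O$. By Serre duality its cokernel is the sheaf of relative differentials of $\pi$. So $\theta$ is a unit times $t^{e-1}$.

The derivative of $\theta$ at $s$ is the map $H^1(\mathfrak p_s)\to H^1(J)$ induced by $\xi\mapsto[\xi,\tau]$. By Step 2, the sheaf map $\mathfrak p_s\to J$ is generically surjective, so it is surjective on $H^1$. Thus $d\theta\ne0$ and $e=2$.

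**Step 4: only one point over $E$ is ramified.** Suppose that $s_1\ne s_2$ are both ramified.

*Case (a).* At both points the image of $d\pi$ is $T_ED$. Its annihilator in $H^0(K\otimes\operatorname{ad}E)$ is therefore equal to both lines $H^0(K\otimes\mathfrak u_{s_i})$. At a general point of $C$ we obtain distinct conjugate parabolic subalgebras $\mathfrak p_1,\mathfrak p_2$ and an element $\tau\in\mathfrak u_1\cap\mathfrak u_2$ with $[\mathfrak p_1,\tau]=\mathfrak u_1$. Since $\mathfrak u_2$ is abelian, the Killing form satisfies
$$\kappa(\mathfrak u_1,\mathfrak u_2)=\kappa(\mathfrak p_1,[\tau,\mathfrak u_2])=0 .$$

Choose a Cartan subalgebra in $\mathfrak p_1\cap\mathfrak p_2$. The $\mathfrak p_i$ are defined by Weyl-conjugate coweights $\lambda_i$ with values $0,\pm1$ on the roots. By the orthogonality, no root takes the values $(1,-1)$ on $(\lambda_1,\lambda_2)$. So $\lambda_1-\lambda_2$ also takes only the values $0,\pm1$ on the roots.

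This difference lies in the coroot lattice. Its dominant conjugate is therefore zero, by the fact recalled at the start of §1.3. Hence $\mathfrak p_1=\mathfrak p_2$, a contradiction.

*Case (b).* Use the notation of Lemma 3 for $(s_1,s_2)$. There are finitely many possible $Z$, and $E$ is very general in a divisor. So Lemma 1 and generic smoothness give $h^1(W)\le1$.

Since $h^0(V_i)=h^1(V_i)=1$, the sequences (2) give $h^1(A_i)\le1$ and $h^0(N)\le2$. As $4<g-1$, Lemma 3 applies. Because $s_1\ne s_2$ and $P$ is maximal, it gives $Z=X\times X$. Then $W=V_1\oplus V_2$ has $h^1(W)=2$, a contradiction.

By Steps 3 and 4, a small loop around $D$ acts as a transposition. ∎

## 6. Examples

**Rank two subbundles in rank four, $g=2$.** On $\mathrm{Gr}(2,4)$ we have $\mathsf e=6[\mathrm{pt}]+2q$ and $[\mathrm{pt}]^{*2}=q^2$. For odd $d'$ we have $\lambda=0$, and $\int_X\mathsf e^{*2}=24q$. This agrees with the value $n^3(n^2+2)/48$ of [LN] at $n=4$. For even $d'$, the variety $X_\lambda$ is a point, and $\int_X[\mathrm{pt}]*\mathsf e^{*2}=40q^2$. By Theorem C the monodromy groups are $S_{24}$ and $S_{40}$.

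**The group $G_2$.** For each maximal parabolic, $X$ has dimension five. The quantum Chevalley formula [FW] gives $QH^*(X)=\mathbb Q[h,q]/(f)$, with $f$ as below. Then $\mathsf e=f'(h)/\deg X$, and $\int_X\mathsf e^{*g}$ is the trace of multiplication by $\mathsf e^{*(g-1)}$.

For the quadric, $f=h^6-4qh$ and $\deg X=2$. For every $g\ge2$ we get
$$m=5\cdot10^{g-1}+(-2)^{g-1}.$$

For the adjoint variety, $f=h^6-18qh^3-27q^2$ and $\deg X=18$. The condition $v_P=0$ requires $g=3j+1$, and then
$$m=3\cdot648^{\,j}\left((12+7\sqrt3)^j+(12-7\sqrt3)^j\right).$$
For instance, a general $G_2$-bundle on a curve of genus four has exactly $46656$ maximal reductions to this parabolic.

## References

[AB] M. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. Roy. Soc. London A 308 (1983).

[ABS] H. Azad, M. Barry, G. Seitz, *On the structure of parabolic subgroups*, Comm. Algebra 18 (1990).

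[Be1] K. Behrend, *Gromov–Witten invariants in algebraic geometry*, Invent. Math. 127 (1997).

[Be2] K. Behrend, *The product formula for Gromov–Witten invariants*, J. Algebraic Geom. 8 (1999).

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Ch. VIII, §7, no. 3.

[BP] A. Buch, R. Pandharipande, *Tevelev degrees in Gromov–Witten theory*, arXiv:2112.14824.

[CCH1] D. Cheong, I. Choe, G. H. Hitching, *Counting maximal Lagrangian subbundles over an algebraic curve*, arXiv:1903.04238.

[CCH2] D. Cheong, I. Choe, G. H. Hitching, *Counting maximal isotropic subbundles of orthogonal bundles over a curve*, arXiv:2311.06496.

[CH1] I. Choe, G. H. Hitching, *A stratification on the moduli spaces of symplectic and orthogonal bundles over a curve*, Internat. J. Math. 25 (2014).

[CH2] I. Choe, G. H. Hitching, *Low rank orthogonal bundles and quadric fibrations*, arXiv:2203.06645.

[De] A. Debnath, *Counting maximal subbundles on singular curves*, arXiv:2611.36970.

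[FM] M. Finkelberg, I. Mirković, *Semi-infinite flags I*, Amer. Math. Soc. Transl. (2) 194 (1999).

[FW] W. Fulton, C. Woodward, *On the quantum product of Schubert classes*, J. Algebraic Geom. 13 (2004).

[Ha] J. Harris, *Galois groups of enumerative problems*, Duke Math. J. 46 (1979).

[Hi] A. Hirschowitz, *Problèmes de Brill–Noether en rang supérieur*, C. R. Acad. Sci. Paris 307 (1988).

[HN] Y. I. Holla, M. S. Narasimhan, *A generalisation of Nagata's theorem on ruled surfaces*, Compositio Math. 127 (2001).

[Ho1] Y. I. Holla, *Parabolic reductions of principal bundles*, arXiv:math/0204219.

[Ho2] Y. I. Holla, *Counting maximal subbundles via Gromov–Witten invariants*, Math. Ann. 328 (2004).

[HR] L. Hille, G. Röhrle, *A classification of parabolic subgroups of classical groups with a finite number of orbits on the unipotent radical*, Transform. Groups 4 (1999).

[HZ] G. H. Hitching, A. Zamora, *Segre invariants of principal bundles over a curve*, arXiv:2604.22465.

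[JR] U. Jürgens, G. Röhrle, *MOP—algorithmic modality analysis for parabolic group actions*, Experiment. Math. 11 (2002).

[LN] H. Lange, P. E. Newstead, *Maximal subbundles and Gromov–Witten invariants*, in *A Tribute to C. S. Seshadri* (2003).

[OSX] R. Ontani, S. Sinha, W. Xu, *Intersection theory of Hyperquot schemes on curves*, arXiv:2512.00578.

[PR] M. Popa, M. Roth, *Stable maps and Quot schemes*, Invent. Math. 152 (2003).

[RR] S. Ramanan, A. Ramanathan, *Some remarks on the instability flag*, Tôhoku Math. J. 36 (1984).

[RRS] R. Richardson, G. Röhrle, R. Steinberg, *Parabolic subgroups with abelian unipotent radical*, Invent. Math. 110 (1992).

[RT] B. Russo, M. Teixidor i Bigas, *On a conjecture of Lange*, J. Algebraic Geom. 8 (1999).

[W] B. Wilson, *Multi-monopoles and monodromy around the wobbly divisor*, arXiv:2611.08760.
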